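\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title[Two elements or three involutions]{A short proof that the mapping class
group of a nonorientable surface is generated by two elements or by three
involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K20, 20F38, 20F05}

\begin{abstract}
We give a short proof that the mapping class group $\Mod(N_g)$ of a closed
nonorientable surface of genus $g$ is generated by two elements, one of order
$g$, for $g\geq11$, and by three involutions for $g\geq19$. The previous bounds
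were $13$ and $26$. Both results come from a single commutator computation,
which shows that the subgroup in question is normal with cyclic quotient.
\end{abstract}

\maketitle

\section{Introduction}

Let $N_g$ be the closed connected nonorientable surface of genus $g$, and let
$\Mod(N_g)$ be its group of diffeomorphisms up to isotopy. How few elements
generate this group? Szepietowski~\cite{Sz} showed that three suffice when
$g\geq3$, and Problem~3.1(a) in~\cite[p.~91]{F} asks about two. Altun\"oz, Pamuk
and Y{\i}ld{\i}z~\cite{APY} found two generators, one of order $g$, for
$g\geq19$. Aybak and Ozden~\cite{AO} later lowered the bound to $13$. Our first
result (Theorem~\ref{two}) contains both statements.

\begin{thma}
If $g\geq11$, then $\Mod(N_g)$ has a generating set of two elements, one of
which has order $g$.
\end{thma}

Problem~3.1(b) in~\cite[p.~91]{F} is the corresponding question for
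involutions. Four involutions suffice for $g\geq4$ by~\cite{Sz}, and three
suffice for $g\geq26$ by~\cite{APY}, where even and odd genus are treated
separately. Two do not, since $\Mod(N_g)$ is not a quotient of a dihedral group
for these $g$. Our second result (Theorem~\ref{three}) uses one set of
involutions for both parities.

\begin{thmb}
If $g\geq19$, then $\Mod(N_g)$ has a generating set of three involutions.
\end{thmb}

The proofs in~\cite{APY} and~\cite{AO} start with a rotation $T$ and a product
$F$ of Dehn twists and a crosscap transposition. They separate the factors of
$F$ by a sequence of conjugations and then apply~\cite[Theorem~2.1]{APY}, whose
proof needs a second such sequence to assemble a lantern relation. We never
isolate a factor of $F$ inside $\langle T,F\rangle$. Instead we choose $F$ so
that one commutator shows $\langle T,F\rangle$ to be \emph{normalized} by a Dehn
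twist $A$. It is then enough to check that $T$, $F$ and $A$ generate
$\Mod(N_g)$, which takes one conjugation. Indeed, $\langle T,F\rangle$ is then
normal with cyclic quotient generated by $A$, and $A$ is trivial in the
abelianization. Nothing proved in~\cite{APY} or~\cite{AO} is used.

Several ideas are borrowed. The use of the rotation, of a product of elements
with small supports, and of a reflection inverting both is taken
from~\cite{APY}, which follows Korkmaz's treatment of orientable
surfaces~\cite{K2}. So is the idea of looking for a quotient of two Dehn
twists. Showing that a normal subgroup contains the commutator subgroup is a
familiar way to prove that it is everything; see~\cite{LM}. Le\'sniak and
Szepietowski~\cite{LS} also make use of a Dehn twist that conjugates given
generators into the subgroup under study. What is new here is the choice of $F$
and the normalizer argument of Theorem~\ref{criterion}.

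As in~\cite{APY}, the results pass to homology. Every automorphism of
$H_1(N_g;\Z_2)$ preserving the intersection form is induced by a
diffeomorphism~\cite{MP}, and our three involutions act nontrivially on
$H_1(N_g;\Z_2)$. This gives the following.

\begin{corc}
The isometry group of the intersection form on $H_1(N_g;\Z_2)$ is generated by
two elements if $g\geq11$, and by three involutions if $g\geq19$.
\end{corc}

\section{Preliminaries}\label{prelim}

Throughout, $g\geq7$, indices are read modulo $g$, and products of mapping
classes are applied from right to left. Take an oriented round sphere and $g$
small congruent disks whose centers are equally spaced along the equator.
Remove their interiors and identify antipodal points on each boundary circle.
The result is $N_g$, with crosscaps $\C_1,\dots,\C_g$ numbered from west to
east. Let $T$ be the rotation about the polar axis with $T(\C_i)=\C_{i+1}$. The
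classes $x_i$ of the cores of the crosscaps form a basis of $H_1(N_g;\Z_2)$,
and $T$ permutes them cyclically. So $T$ has order $g$ in $\Mod(N_g)$.

Let $a_i$ be the curve that runs along the equator through $\C_i,\C_{i+1}$ and
closes up by a \emph{return arc} in the northern hemisphere. Define $b_i$ in
the same way, running through $\C_i,\dots,\C_{i+3}$ (Figure~\ref{curves}).
These curves are two-sided. Orient their annular neighbourhoods so as to agree
with the sphere along the return arcs, and write $A_i$ and $B_i$ for the
right-handed Dehn twists. (These letters are used differently in~\cite{APY}.)
Let $U_i$ be the \emph{crosscap transposition} that exchanges $\C_i$ and
$\C_{i+1}$ by a counterclockwise half twist of a round disk centered midway
between them.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[x=1.6cm,y=1.2cm]
\draw[thick,rounded corners] (0.5,0) rectangle (4.5,1);
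\draw[thick,dashed,rounded corners]
  (4,0.12)--(3.5,0.12)--(3.5,0.6)--(5.5,0.6)--(5.5,0.12)--(5,0.12);
\draw[thick,dashed] (4,-0.12)--(5,-0.12);
\foreach \k in {1,...,5}{
  \filldraw[fill=gray!40] (\k,0) circle[radius=0.3cm];
  \node at (\k,-0.5) {$\C_{\k}$};}
\node at (2,0.78) {$b_1$};
\node at (5.1,0.8) {$a_4$};
\end{tikzpicture}
\caption{The curves $b_1$ and $a_4$, after a small isotopy.}
\label{curves}
\end{center}
\end{figure}

The meridians midway between consecutive crosscaps cut $N_g$ into sectors
$S_1,\dots,S_g$, with $\C_i\subset S_i$. We say that a mapping class is
\emph{supported on $[p,q]$} if it has a representative supported in the
interior of $S_p\cup\dots\cup S_q$. Thus $A_i$ and $U_i$ are supported on
$[i,i+1]$, and $B_i$ is supported on $[i,i+3]$. We need three kinds of
relations.

\begin{itemize}
\item \textit{Commutativity:} Elements supported on intervals that are disjoint
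modulo $g$ commute.
\item \textit{Rotation:} Conjugation by $T$ sends $A_i,B_i,U_i$ to
$A_{i+1},B_{i+1},U_{i+1}$, and shifts supports by one.
\item \textit{Braid relations:} For all $i$,
\[
A_iA_{i+1}A_i=A_{i+1}A_iA_{i+1}\quad\text{and}\quad
B_iA_{i+3}B_i=A_{i+3}B_iA_{i+3}.
\]
Indeed, after a small isotopy as in Figure~\ref{curves}, the two curves
involved meet only where their return arcs cross. They cross once, and the
chosen orientations agree at that point.
\end{itemize}

We also use two standard facts.

\begin{itemize}
\item \textit{Generators:} The elements $A_1,\dots,A_{g-1}$,
$U_1,\dots,U_{g-1}$ and $B_1$ generate $\Mod(N_g)$; see Paris and
Szepietowski~\cite[Theorems~3.1 and~3.6]{PS}. Hence a subgroup containing $T$,
some $A_i$, some $B_j$ and some $U_k$ is all of $\Mod(N_g)$.
\item \textit{Abelianization:} For $g\geq7$, the twists $A_i$ lie in the
commutator subgroup of $\Mod(N_g)$; see Korkmaz~\cite{K1}. (A regular
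neighbourhood of $a_1\cup\dots\cup a_6$ is an orientable surface of genus
three, and the lantern relation shows that its mapping class group is
perfect~\cite[Section~5.1]{FM}.)
\end{itemize}

The next theorem allows us to drop one generator out of three. Theorems~A and~B
both follow from it.

\begin{theorem}\label{criterion}
Let $n\geq4$ and $g\geq2n-1$, and let $M$ be supported on $[2,n-1]$. If $T$,
$A_1$ and $M$ generate $\Mod(N_g)$, then so do $T$ and $F=A_1A_{n-1}M$.
\end{theorem}

\begin{proof}
Put $G=\langle T,F\rangle$ and $F'=T^{n-1}FT^{1-n}\in G$. Since $A_1$ and
$A_{n-1}$ commute, we can write
\[
F=A_{n-1}P\quad\text{and}\quad F'=A_nQ,
\]
where $P=A_1M$ is supported on $[1,n-1]$ and $Q=T^{n-1}(A_{n-1}M)T^{1-n}$ is
supported on $[n+1,2n-1]$. As $g\geq2n-1$, the element $P$ commutes with $F'$,
and $Q$ commutes with $A_{n-1}$. By the braid relation,
\[
FF'F^{-1}(F')^{-1}=A_{n-1}A_nA_{n-1}^{-1}A_n^{-1}=A_n^{-1}A_{n-1}.
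\]
Conjugating by powers of $T$ and multiplying the results, we obtain
\begin{equation}\label{diff}
A_i^{-1}A_j\in G\quad\text{for all $i$ and $j$.}
\end{equation}

We claim that $A=A_{n+1}$ normalizes $G$. It commutes with $F$, which is
supported on $[1,n]$. Since $n+3\leq g$, the twist $A_1$ commutes with
$A_{n+1}$ and $A_{n+2}$. So by~\eqref{diff} both of the elements
\begin{align*}
A^{-1}TA&=(A_{n+1}^{-1}A_{n+2})\,T,\\
ATA^{-1}&=A_{n+1}A_{n+2}^{-1}\,T=(A_1^{-1}A_{n+1})(A_{n+2}^{-1}A_1)\,T
\end{align*}
lie in $G$, and the claim follows.

The group $\langle G,A\rangle$ contains $T$ and $A$, hence every $A_i$, hence
$M$. By hypothesis it is $\Mod(N_g)$. Thus $G$ is normal in $\Mod(N_g)$, and
the quotient is cyclic, generated by the image of $A$. This image is trivial,
because $A$ lies in the commutator subgroup. Therefore $G=\Mod(N_g)$.
\end{proof}

\section{Two generators for $\Mod(N_g)$}\label{sectwo}

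Theorem~A is the case $n=6$.

\begin{theorem}\label{two}
If $g\geq11$, then $T$ and $A_1A_5B_2U_2$ generate $\Mod(N_g)$.
\end{theorem}

\begin{proof}
The element $M=B_2U_2$ is supported on $[2,5]$. The subgroup
$H=\langle T,A_1,M\rangle$ contains every $A_i$. Since $U_2$ commutes with
$A_5$, the braid relation gives
\[
MA_5M^{-1}=B_2A_5B_2^{-1}=A_5^{-1}B_2A_5.
\]
So $H$ contains $B_2$, and then also $U_2=B_2^{-1}M$. Thus $H=\Mod(N_g)$, and
Theorem~\ref{criterion} applies with $n=6$.
\end{proof}

\section{Three involution generators for $\Mod(N_g)$}

For Theorem~B we take $n=10$ and make $M$ symmetric. Let $\rho$ be the
reflection in the plane that contains the polar axis and passes midway between
$\C_5$ and $\C_6$. For either parity of $g$, it induces a diffeomorphism of
$N_g$ with $\rho^2=1$ and $\rho(\C_i)=\C_{11-i}$. It preserves the northern
hemisphere, so it sends return arcs to return arcs, and it reverses the
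orientation of the sphere. Hence
\begin{equation}\label{refl}
\rho T\rho=T^{-1},\quad
\rho A_i\rho=A_{10-i}^{-1},\quad
\rho B_i\rho=B_{8-i}^{-1},\quad
\rho U_i\rho=U_{10-i}^{-1}.
\end{equation}

\begin{theorem}\label{three}
Let $g\geq19$ and $F=A_1A_9B_5U_5B_3$. Then $T$ and $F$ generate $\Mod(N_g)$.
Moreover, $\rho$, $T\rho$ and $\rho F$ are involutions generating $\Mod(N_g)$.
\end{theorem}

\begin{proof}
The element $M=B_5U_5B_3$ is supported on $[3,8]$. The subgroup
$H=\langle T,A_1,M\rangle$ contains every $A_i$. Since $U_5$ and $B_3$ commute
with $A_8$, we have
\[
MA_8M^{-1}=B_5A_8B_5^{-1}=A_8^{-1}B_5A_8.
\]
So $H$ contains $B_5$, hence $B_3=T^{-2}B_5T^2$, hence $U_5$. Thus
$H=\Mod(N_g)$, and Theorem~\ref{criterion} with $n=10$ shows that $T$ and $F$
generate $\Mod(N_g)$. So do $\rho$, $T\rho$ and $\rho F$, because
$T=(T\rho)\rho$ and $F=\rho(\rho F)$.

By~\eqref{refl}, we have $\rho M\rho=B_3^{-1}U_5^{-1}B_5^{-1}=M^{-1}$. The
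elements $A_1$, $A_9$ and $M$ commute with one another, so
\[
\rho F\rho=A_9^{-1}A_1^{-1}M^{-1}=F^{-1}.
\]
Together with $\rho T\rho=T^{-1}$, this shows that $\rho$, $T\rho$ and $\rho F$
all have trivial square. Finally, $F(x_1)=A_1(x_1)=x_2$ in $H_1(N_g;\Z_2)$.
The three elements therefore send $x_1$ to $x_{10}$, $x_{11}$ and $x_9$
respectively, and each has order exactly two.
\end{proof}

Theorem~\ref{three} alone contains both main theorems of~\cite{APY}.
Section~\ref{sectwo} is needed only to lower the bound in Theorem~A from $19$
to $11$.

\end{document}
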